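\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Asymmetric and Lipschitz stability for Vlasov--Poisson]{Asymmetric, Lipschitz and Weak--Strong Stability Estimates for the Vlasov--Poisson System with Yudovich Density}
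\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q83, 35B35, 35A02, 42B20}
\keywords{Vlasov--Poisson, Wasserstein distances, Yudovich spaces, weak--strong stability}

\begin{abstract}
Junn\'e and Rege (Theorem 1.9 in arXiv:2503.07122) proved $W_p$ stability, $1\le p<\infty$, for two solutions of the Vlasov--Poisson system whose macroscopic densities lie in the same Yudovich space. Among power laws, their theorem allows $\norm{\rho}_{L^r}\lesssim r$. We strengthen it in three ways. First, only one density has to obey this restriction: in dimension three the other may grow like $r^{5/2}$, and like $r^3$ if the first is bounded. The estimate holds for $1\le p\le\infty$ with constants independent of $p$. Second, for sublinear growth we obtain the Lipschitz estimate $W_p(t)\le CW_q(0)$ for all $p<q$. Third, in truncated distances, a velocity moment condition on the first solution gives stability with respect to every bounded Lagrangian solution, with no hypothesis on the macroscopic density of the latter. Finally, smooth examples on $\Rd$, $d\ge3$, show that the rates are optimal for sublinear doubling growth functions and that $q=p$ is impossible. In particular, Iacobelli's rate for bounded densities is sharp.
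\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Vlasov--Poisson system}
Let $d\ge2$ and let $\X$ be $\Td$ or $\Rd$. We study how a solution $f=f(t,x,v)$ of
\begin{equation}\label{VP}\tag{VP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+E_f\cdot\nabla_vf=0,\\
E_f=-\nabla U_f,\quad \sigma\Delta U_f=\rho_f-1_{\X=\Td},\\
\rho_f=\int_{\Rd}f\,dv,
\end{cases}
\end{equation}
depends on its initial datum. The interaction is attractive for $\sigma=1$ and repulsive for $\sigma=-1$, and all our results hold for both signs. We have $E_f=K*\rho_f$, where $K(x)=-\sigma x/(\abs{\mathbb S^{d-1}}\abs x^d)$ on $\Rd$. On either domain $K$ is odd, smooth away from the origin, and
\begin{equation}\label{eq:K}
\abs{\nabla^jK(x)}\le C\abs x^{1-d-j},\qquad j=0,1,2,
\end{equation}
where $\abs x$ is the distance to the origin in $\X$.

A \emph{Lagrangian solution} on $[0,T]$ is a family of probability measures $f(t)=(X(t),V(t))_\#f(0)$ such that $\rho_f(t)$ is absolutely continuous for a.e.\ $t$, the map $(X,V)$ is Borel, and for $f(0)$-a.e.\ $(x,v)$ it is an absolutely continuous solution of
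\[
\dot X=V,\qquad \dot V=E_f(t,X),\qquad (X,V)(0)=(x,v).
\]

\begin{definition}[Wasserstein distances]
For $1\le p\le\infty$, let $c_p(x,v,y,w)$ be the $\ell^p$-norm of the pair $(\abs{x-y},\abs{v-w})$. Given probability measures $\mu,\nu$ on $\X\times\Rd$, the \emph{Wasserstein distance} and its \emph{truncation} are
\[
W_p(\mu,\nu):=\min_\pi\norm{c_p}_{L^p(\pi)},\qquad \overline W_p(\mu,\nu):=\min_\pi\norm{\min\{1,c_p\}}_{L^p(\pi)},
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$.
\end{definition}

Thus $\overline W_1$ is equivalent to the bounded Lipschitz distance, and $\overline W_\infty=\min\{1,W_\infty\}$. For two solutions $f_1,f_2$ we abbreviate $W_p(t):=W_p(f_1(t),f_2(t))$, and likewise $\overline W_p(t)$.

For Lipschitz kernels, Dobrushin \cite{Dob} proved $W_1(t)\le e^{Ct}W_1(0)$. Loeper \cite{Loe} treated the Coulomb kernel in $W_2$ when both macroscopic densities are bounded. Miot \cite{Mio} showed that $\norm{\rho_{f_i}}_{L^r}\lesssim r$ suffices for uniqueness, and Holding and Miot \cite{HM} gave the corresponding $W_1$ estimate. Crippa, Inversi, Saffirio and Stefani \cite{CISS} extended it to uniformly localized Yudovich spaces under a second-order Osgood condition.

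For bounded densities, Iacobelli \cite{Iac} used her kinetic Wasserstein distance to bound the amplification $W_2(t)/W_2(0)$ by a factor of order $\exp(Ct\abs{\log W_2(0)}^{1/2})$. She expressed the belief that this is essentially sharp; see also the survey \cite{IacS}. Iacobelli and Junn\'e \cite{IJ} obtained the same rate for $1<p<\infty$. Our starting point is the theorem of Junn\'e and Rege \cite[Theorem 1.9]{JR}, which covers Yudovich densities for $1\le p<\infty$.

These estimates for \eqref{VP} impose the same condition on both densities, and none is linear in the initial distance. Weak--strong estimates are known in dimension one \cite{Hau}, and in higher dimension when one solution has a derivative in $v$ \cite{LP,LS}. Nguyen \cite{Ngu} obtains local well-posedness from fractional regularity in $v$. No regularity is assumed here.

Recently, Huang, Wu and Xiong \cite[Theorem 1.1]{HWX} considered bounded data on $\R^3\times\R^3$ with $(\int\abs v^m\,df(0))^{1/m}\lesssim m^\alpha$. They proved uniqueness of finite-energy solutions for $\alpha\le1/3$ and constructed nonunique solutions for every $\alpha>1/3$. The densities of these solutions satisfy $\norm{\rho}_{L^r}\lesssim r^{3\alpha}$. Hence the power in Miot's condition cannot be raised for both solutions at once. We shall see that it can be raised for one of them.

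\subsection{Yudovich spaces and assumptions}
\begin{definition}
A \emph{growth function} is a nondecreasing map $\Theta:[1,\infty)\to[1,\infty)$. The \emph{Yudovich space} $Y^\Theta(\X)$ is defined by the norm
\[
\norm g_{Y^\Theta}:=\sup_{1\le r<\infty}\frac{\norm g_{L^r(\X)}}{\Theta(r)}.
\]
\end{definition}

We give each solution its own growth function.

\begin{assumption}\label{ass:A}
There is $A\in L^1(0,T)$, $A\ge1$, such that for a.e.\ $t$
\[
\norm{\rho_{f_1}(t)}_{Y^{\Theta_1}}\le A(t),\qquad \norm{\rho_{f_2}(t)}_{Y^{\Theta_2}}\le A(t).
\]
\end{assumption}

The two growth functions enter the estimates through
\begin{equation}\label{eq:Gamma}
\Gamma(r):=\max\Big\{r\Theta_1(r),\ \Theta_1(r)^{\frac1d}\Theta_2(r)^{1-\frac1d}\Big\}^{\frac12},\qquad \Psi(L):=\int_{2d}^L\frac{dr}{\Gamma(r)}.
\end{equation}
The gain over earlier work is that $\Theta_2$ is not multiplied by $r$ and appears with a power less than one.

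\begin{assumption}\label{ass:O}
The Osgood condition $\Psi(\infty)=\infty$ holds.
\end{assumption}

If $\Theta_1=\Theta_2=\Theta$, then $\Gamma(r)=\sqrt{r\Theta(r)}$, and these two assumptions follow from \cite[Assumptions 1.4 and 1.7]{JR}. We do not need the continuity, concavity and comparison hypotheses \cite[Assumptions 1.5, 1.6 and 1.8]{JR}. Below, $r'$ denotes the conjugate exponent of $r$.

\subsection{Stability estimates}
Our first theorem is the asymmetric estimate.

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$, and let $f_1,f_2$ be Lagrangian solutions of \eqref{VP} satisfying Assumption \ref{ass:A}. There is a constant $C$, depending only on $d$ and $\Gamma(2d)$, with the following property. If $L_0\ge2d$ and $t\in[0,T]$ satisfy
\begin{equation}\label{eq:small}
W_p(0)\le\frac{e^{-L_0}}{\Gamma(L_0)},\qquad \Psi(L_0)\ge C\int_0^tA(s)\,ds,
\end{equation}
then
\begin{equation}\label{eq:main}
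W_p(t)\le2\exp\left\{-\Psi^{-1}\left(\Psi(L_0)-C\int_0^tA(s)\,ds\right)\right\}.
\end{equation}
In particular, under Assumption \ref{ass:O}, $\sup_{[0,T]}W_p(t)\to0$ as $W_p(0)\to0$, and $f_1=f_2$ if the data coincide.
\end{theorem}

The choice $\Theta_1=\Theta_2=p\,\Theta(p\,\cdot)$ gives back the estimate of \cite[Theorem 1.9]{JR}, up to the factor $2$ and the constant in front of the time integral. Here are some explicit consequences.
\begin{itemize}
\item For $\Theta_i(r)=r^{\alpha_i}$, Assumption \ref{ass:O} reads
\[
\alpha_1\le1,\qquad \alpha_1+(d-1)\alpha_2\le2d,
\]
whereas \cite{Mio,HM,CISS,JR} require $\max\{\alpha_1,\alpha_2\}\le1$. We may take $(\alpha_1,\alpha_2)=(1,5/2)$ or $(0,3)$ when $d=3$, and $(1,3)$ or $(0,4)$ when $d=2$.
\item If $\Theta_1=1$ and $\Theta_2(r)=r^{d/(d-1)}$, the rate is that of two bounded densities.
\item Put $\lambda_0:=\Gamma(\abs{\log W_p(0)})$ and $L_0:=\abs{\log(\lambda_0W_p(0))}$. Then
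\begin{equation}\label{eq:simple}
W_p(t)\le2\lambda_0\exp\Big(C\lambda_0\int_0^tA\Big)W_p(0)
\end{equation}
as long as the right-hand side is at most $2e^{-2d}$.
\end{itemize}

The amplification factor in \eqref{eq:simple} is unbounded as $W_p(0)\to0$. It can be replaced by a constant if the data are compared in a slightly stronger distance.

\begin{theorem}\label{thm:lip}
Let $1\le p<q\le\infty$ and $\varepsilon:=1/p-1/q$. Let $f_1,f_2$ be Lagrangian solutions satisfying Assumption \ref{ass:A}. Suppose that $\Gamma(r)\le C_0r$ for $r\ge1$, and that $I(t):=\int_0^tA^{1+\gamma}$ is finite for some $\gamma\in(0,1]$. Then, with $C=C(d,p,\gamma,C_0)$,
\begin{equation}\label{eq:lip}
W_p(t)\le\frac C{\varepsilon^2}\exp\Big(\sup_{r\ge1}\big\{CI(t)\Gamma(r)-\varepsilon r\big\}\Big)\,W_q(0).
\end{equation}
\end{theorem}

The supremum is always finite when $CC_0I(t)\le\varepsilon$. If $\Gamma(r)=o(r)$, it is finite for all values of $I(t)$ and all $p<q$. For bounded densities, \eqref{eq:lip} becomes
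\begin{equation}\label{eq:lipbdd}
W_p(t)\le C\varepsilon^{-2}e^{CI(t)^2/\varepsilon}\,W_q(0).
\end{equation}
For $p>1$, the time integrability assumed in \cite{JR} gives $I(T)<\infty$ with $\gamma=1/p'$.

Next, we remove the hypothesis on $\rho_{f_2}$.

\begin{theorem}\label{thm:ws}
Let $f_1$ be a Lagrangian solution with $\norm{\rho_{f_1}(t)}_{Y^{\Theta_1}}\le A(t)$, where $1\le A\in L^1(0,T)$, and suppose that
\begin{equation}\label{eq:mom}
\Big(\int\abs v^{dr}\,df_1(0)\Big)^{1/r}\le\Theta_2(r),\qquad r\ge1.
\end{equation}
Let $f_2$ be any Lagrangian solution with $\sup_t\norm{f_2(t)}_{L^\infty}\le M$. Then, for $1\le p\le\infty$, \eqref{eq:small} implies \eqref{eq:main} with $\overline W_p$ in place of $W_p$ in both. The constant $C$ depends only on $d$, $\Gamma(2d)$, $M$ and $\int_0^TA$.
\end{theorem}

For example, let $d=3$ and $\int e^{c\abs v}\,df_1(0)<\infty$ for some $c>0$, so that $\Theta_2(r)=Cr^3$. If $\rho_{f_1}\in L^1_tL^\infty_x$, then $f_1$ is stable, and unique, among all bounded Lagrangian solutions. If only $\norm{\rho_{f_1}}_{L^r}\lesssim r$, the same holds for moment growth $m^\alpha$ with $\alpha\le5/6$. Both cases include Maxwellian tails, which have $\alpha=1/2$ and so lie beyond the threshold for unconditional uniqueness in \cite{HWX}.

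Our last result gives lower bounds.

\begin{theorem}\label{thm:sharp}
Let $\X=\Rd$ with $d\ge3$. Let $\Theta$ be a growth function with $\sup_r\Theta(2r)/\Theta(r)<\infty$, and put $\Gamma(r)=\sqrt{r\Theta(r)}$. There are $c,C>0$ such that, for every sufficiently large $r$, \eqref{VP} has two smooth compactly supported solutions $f_1,f_2$ of unit mass on $[0,1]$ with the following properties. They satisfy $\sup_t\norm{\rho_{f_i}(t)}_{Y^\Theta}\le C$. For all $1\le p\le q\le\infty$, with $\varepsilon=1/p-1/q$, one has $e^{-Cr}\le W_q(0)\le e^{-r}$ and
\begin{equation}\label{eq:lower}
W_p(t)\ge c\exp\big(ct\Gamma(r)-C\varepsilon r\big)W_q(0),\qquad 0\le t\le\min\{1,cr/\Gamma(r)\}.
\end{equation}
\end{theorem}

For these domains and growth functions we conclude the following.
\begin{itemize}
\item No Lipschitz estimate holds with $q=p$. If $\Theta(r)=o(r)$, the exponent in \eqref{eq:simple} is optimal up to its constant. For $\Theta=1$ this confirms the sharpness expected in \cite{Iac}.
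\item Lipschitz estimates on $[0,1]$, uniform over densities bounded in $L^\infty_tY^\Theta$, hold for all $p<q$ if and only if $\Theta(r)=o(r)$. Indeed, if $\Gamma(r)\gtrsim r$ along a sequence, then for small $\varepsilon$ the factor in \eqref{eq:lower} is unbounded at the last admissible time.
\item The exponent in \eqref{eq:lipbdd} is optimal up to its constant as $\varepsilon\to0$. To see this, take for $r$ a small multiple of $t^2/\varepsilon^2$.
\end{itemize}
We do not know whether the power $1-1/d$ in \eqref{eq:Gamma} is optimal, and we prove no lower bound on $\Td$ or for $d=2$.

\section{Two \texorpdfstring{$L^p$}{Lp}-estimates for the difference of the force fields}\label{sec:force}

In \cite{Loe,Iac,IJ,JR}, the difference $E_{f_2}(X_2)-E_{f_1}(X_1)$ is split by inserting $E_{f_1}(X_2)$, and $E_{f_2}-E_{f_1}$ is estimated along a displacement interpolation. We work instead with pairs of particles, as Miot \cite[Proposition 2.1]{Mio} does for $p=1$. We classify a pair as near or far by comparing its distance with the displacements, a device familiar from $W_\infty$ estimates for particle systems \cite{HJ}. The distance is measured in the first solution only. The second density then appears only for near pairs, where no logarithm is lost.

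Time is fixed in this section, and $C$ depends only on $d$. Let $(\Omega,\pi)$ be a measure space of mass at most one, and write $\norm\cdot_p$ for the norm of $L^p(\pi)$. Let $X_1:\Omega\to\X$ and $\xi:\Omega\to\Rd$ be measurable. Put $X_2:=X_1+\xi$ and $h:=\abs\xi$, and assume that $(X_i)_\#\pi$ has a density $\rho_i\in\bigcap_{r<\infty}L^r(\X)$. For $a,b\in\Omega$ set
\begin{equation}\label{eq:F}
x:=X_1(a)-X_1(b),\quad y:=X_2(a)-X_2(b),\quad F(a):=\int\big(K(y)-K(x)\big)\,d\pi(b).
\end{equation}

\begin{proposition}\label{prop:holder}
Let $1\le p\le\infty$, $2d\le r<\infty$, and $\theta:=1-(1-1/d)r'\in(0,1/d)$. Then
\[
\norm F_p\le C\Big(r\norm{\rho_1}_{L^r}+\norm{\rho_1}_{L^r}^\theta\norm{\rho_2}_{L^r}^{1-\theta}\Big)\norm\xi_p^{1-d/r}.
\]
\end{proposition}

The second estimate is linear in $\xi$ but loses some integrability. We state it in dual form so that it can be iterated. Write $[\rho]_r:=\norm\rho_{L^r(\rho\,dx)}=\norm\rho_{L^{r+1}}^{1+1/r}$.

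\begin{proposition}\label{prop:linear}
There is a linear operator $S$, depending on $X_1$ and $\xi$, such that
\begin{equation}\label{eq:dual}
\int\psi\cdot F\,d\pi=\int S\psi\cdot\xi\,d\pi\qquad\text{for all }\psi\in L^1(\pi;\Rd).
\end{equation}
If $1<m\le\infty$, $1<r<\infty$, $\kappa>0$ and $1/n:=1/m+1/r\le1-\kappa$, then
\begin{equation}\label{eq:S}
\norm{S\psi}_n\le C(d,\kappa)\Big(r[\rho_1]_r+[\rho_1]_r^{\frac1d}[\rho_2]_r^{1-\frac1d}\Big)\norm\psi_m.
\end{equation}
\end{proposition}

The proofs use the maximal operators
\[
\M g(z):=\sup_{s>0}\frac1{s^d}\int_{\abs{z-z'}\le s}\abs{g(z')}\,dz',\qquad \TT g(z):=\sup_{s>0}\Big|\int_{\abs{z-z'}>s}\nabla K(z-z')g(z')\,dz'\Big|.
\]
For the use of maximal functions in Lagrangian stability estimates, see \cite{CDL,BC}. We recall two classical lemmas.

\begin{lemma}[{\cite[Sections 2.1 and 5.3]{Gra}}]\label{lem:CZ}
For $1<l<\infty$,
\[
\norm{\M g}_{L^l}\le Cl'\norm g_{L^l},\qquad\norm{\TT g}_{L^l}\le C\max\{l,l'\}\norm g_{L^l}.
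\]
\end{lemma}

The periodic case follows from the Euclidean one, because the periodic $\nabla K$ differs by a bounded function from the Euclidean kernel restricted to $\abs z<1/4$.

\begin{lemma}[{cf.\ Hedberg \cite{Hed}}]\label{lem:hedberg}
For $g\ge0$, $z\in\X$, and $r,\theta$ as in Proposition \ref{prop:holder},
\[
\int_\X\frac{g(z')}{\abs{z-z'}^{d-1}}\,dz'\le C\min\Big\{\norm g_{L^1}^\theta\norm g_{L^r}^{1-\theta},\ \norm g_{L^1}^{\frac1d}\big(\M g(z)\big)^{1-\frac1d}\Big\}.
\]
In particular, the integral is at most $C(\norm g_{L^1}+\norm g_{L^{2d}})$.
\end{lemma}

\begin{proof}
The region $\abs{z-z'}>R$ contributes at most $R^{1-d}\norm g_{L^1}$. Its complement contributes at most $CR^{1-d/r}\norm g_{L^r}$ by H\"older's inequality, and at most $CR\,\M g(z)$ by summation over dyadic annuli. Optimize in $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:holder}]
For $s\ge0$ let
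\[
k_s(a,b):=\abs x^{1-d}\min\{1,s/\abs x\}+\abs y^{1-d}1_{\abs x\le4s}.
\]
This kernel is symmetric in $(a,b)$ and nondecreasing in $s$. Take $s=\max\{h(a),h(b)\}$. If $\abs x>4s$, the segment from $x$ to $y=x+\xi(a)-\xi(b)$ stays at distance at least $\abs x/2$ from the origin, so $\abs{K(y)-K(x)}\le Cs\abs x^{-d}$ by \eqref{eq:K}. If $\abs x\le4s$, we bound $K(x)$ and $K(y)$ separately. In both cases,
\begin{equation}\label{eq:pair}
\abs{K(y)-K(x)}\le C\big(k_{h(a)}(a,b)+k_{h(b)}(a,b)\big).
\end{equation}

We claim that, for all $a$ and $s$,
\begin{equation}\label{eq:row}
\int k_s(a,b)\,d\pi(b)\le\omega(s):=C\Big(r\norm{\rho_1}_{L^r}+\norm{\rho_1}_{L^r}^\theta\norm{\rho_2}_{L^r}^{1-\theta}\Big)s^{1-d/r}.
\end{equation}
The $L^{r'}$-norm of $\abs z^{1-d}\min\{1,s/\abs z\}$ is at most $Crs^{1-d/r}$, which takes care of the first term of $k_s$. For the second, restrict $\pi$ to $\{b:\abs x\le4s\}$ and push it forward by $X_2$. The resulting density $g$ satisfies
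\[
g\le\rho_2,\qquad\norm g_{L^1}=\int_{\abs{z-X_1(a)}\le4s}\rho_1(z)\,dz\le Cs^{d/r'}\norm{\rho_1}_{L^r}.
\]
Since $d\theta/r'=1-d/r$, Lemma \ref{lem:hedberg} at the point $X_2(a)$ gives \eqref{eq:row}.

By \eqref{eq:pair} and \eqref{eq:row}, $\abs F\le C(P+Q)$, where
\[
P(a):=\omega(h(a)),\qquad Q(a):=\int k_{h(b)}(a,b)\,d\pi(b).
\]
Fix $u>0$. By monotonicity of $k_s$ and \eqref{eq:row} with $s=\omega^{-1}(u)$, the labels $b$ with $P(b)\le u$ contribute at most $u$ to $Q(a)$. We integrate the remaining contribution in $a$, using symmetry and \eqref{eq:row} again:
\[
\int(Q-u)_+\,d\pi\le\int_{\{P>u\}}P\,d\pi.
\]
For $1<p<\infty$, multiplying by $p(p-1)u^{p-2}$ and integrating over $u>0$ gives $\norm Q_p^p\le p\norm P_p^p$. For $p=1$ let $u\downarrow0$, and for $p=\infty$ let $u\downarrow\norm P_\infty$. In every case $\norm Q_p\le2\norm P_p$. Finally, $\norm{h^{1-d/r}}_p\le\norm h_p^{1-d/r}$ because $\pi(\Omega)\le1$.
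\end{proof}

\begin{remark}
In this proof, $\norm{\rho_i}_{L^r}$ may be replaced by $1+\sup_z\norm{\rho_i}_{L^r(B_1(z))}$. Indeed, the region $\abs x>1$ contributes at most $\min\{1,s\}\le s^{1-d/r}$ to the integral of the first term of $k_s$, the bound on $\norm g_{L^1}$ is trivial for $4s>1$, and the radius in Lemma \ref{lem:hedberg} can be taken at most one. So Theorem \ref{thm:main} also covers the uniformly localized spaces of \cite{CISS}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
\emph{Step 1: the operator.} We subtract from $K(y)-K(x)$ a truncated linear part:
\[
D(a,b):=K(y)-K(x)-\nabla K(x)\big(\xi(a)1_{\abs x>4h(a)}-\xi(b)1_{\abs x>4h(b)}\big).
\]
As $K$ is odd, $D(b,a)=-D(a,b)$. With $s=\max\{h(a),h(b)\}$ we have
\[
\abs{D}\le C\varrho_s,\qquad\varrho_s(a,b):=\big(\abs x^{1-d}+\abs y^{1-d}\big)1_{\abs x\le4s}+s^2\abs x^{-d-1}1_{\abs x>4s}.
\]
For $\abs x>4s$ this is Taylor's formula. For $\abs x\le4s$ it holds because each truncated linear term is bounded by $C\abs x^{1-d}$.

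Let $\vartheta(a,b)$ be $1$, $\frac12$ or $0$ according as $h(a)$ is greater than, equal to, or less than $h(b)$. Define
\[
H(a,b):=\nabla K(x)\xi(a)1_{\abs x>4h(a)}+\vartheta(a,b)D(a,b).
\]
Then $K(y)-K(x)=H(a,b)-H(b,a)$ and $\abs{\vartheta D}\le C\varrho_{h(a)}$. Moreover, $H(a,\cdot)=0$ a.e.\ if $h(a)=0$. Set
\begin{equation}\label{eq:defS}
S\psi(a):=\frac{\xi(a)}{h(a)^2}\int\big(\psi(a)-\psi(b)\big)\cdot H(a,b)\,d\pi(b)
\end{equation}
if $h(a)>0$, and $S\psi(a):=0$ otherwise. Since $\abs H\le C(\abs x^{1-d}+\abs y^{1-d})$, Lemma \ref{lem:hedberg} shows that the integral of $\abs H$ in either variable is bounded uniformly in the other. Fubini's theorem therefore applies for $\psi\in L^1(\pi)$ and yields \eqref{eq:dual}.

\emph{Step 2: a pointwise bound.} For a scalar $\phi\in L^1(\pi)$, let $\phi_i$ and $\abs\phi_i$ be the densities of $(X_i)_\#(\phi\pi)$ and $(X_i)_\#(\abs\phi\pi)$. Put $M_i:=(\M\abs\phi_i)\circ X_i$ and
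\[
\N\phi:=(\TT\phi_1)\circ X_1+M_1+M_1^{\frac1d}M_2^{1-\frac1d}.
\]
Consider $\int\abs{\phi(b)}\varrho_s(a,b)\,d\pi(b)$. The two terms of $\varrho_s$ that involve only $x$ contribute at most $CsM_1(a)$, by summation over dyadic annuli. For the remaining term, restrict $\abs\phi\pi$ to $\{\abs x\le4s\}$ and push it forward by $X_2$. This gives a density bounded by $\abs\phi_2$, of mass at most $Cs^dM_1(a)$. By Lemma \ref{lem:hedberg}, it contributes at most $CsM_1(a)^{1/d}M_2(a)^{1-1/d}$. Taking $s=h(a)$, we obtain
\[
\Big|\int\phi(b)H(a,b)\,d\pi(b)\Big|\le Ch(a)\,\N\phi(a).
\]
Hence, with $\psi^j$ the components of $\psi$,
\begin{equation}\label{eq:Spt}
\abs{S\psi}\le C\Big(\abs\psi\,\N1+\sum_{j=1}^d\N\psi^j\Big).
\end{equation}

\emph{Step 3: norms.} Let $l:=n(1+1/r)$. Then $l\le r+1$, $l'\le1/\kappa$, and
\[
\frac1l=\frac1m+\frac1{rl'},\qquad\frac1n=\frac1l+\frac1{rl}.
\]
Write $\phi_i=\bar\phi\rho_i$, where $\bar\phi$ is the conditional expectation of $\phi$ given $X_i$. The inequalities of H\"older and Jensen give
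\[
\norm{\phi_i}_{L^l(\X)}=\norm{\bar\phi\rho_i^{1/l'}}_{L^l(\rho_i)}\le[\rho_i]_r^{1/l'}\norm\phi_m,
\]
and the same bound holds for $\abs\phi_i$. In the other direction, every function $g$ on $\X$ satisfies
\[
\norm{g\circ X_i}_n\le\norm{g\rho_i^{-1/l}}_{L^l(\rho_i)}\norm{\rho_i^{1/l}}_{L^{rl}(\rho_i)}\le[\rho_i]_r^{1/l}\norm g_{L^l(\X)}.
\]
Together with Lemma \ref{lem:CZ}, these yield
\[
\norm{(\TT\phi_1)\circ X_1}_n\le C(d,\kappa)\,r[\rho_1]_r\norm\phi_m,\qquad\norm{M_i}_n\le C(d,\kappa)[\rho_i]_r\norm\phi_m.
\]
By H\"older's inequality, $\N$ satisfies the bound \eqref{eq:S}. Apply this to each $\psi^j$, and to $\phi=1$ with $(m,n)=(\infty,r)$. Since $\norm{\abs\psi\N1}_n\le\norm\psi_m\norm{\N1}_r$, \eqref{eq:Spt} gives \eqref{eq:S}.
\end{proof}

\section{Stability estimates in \texorpdfstring{$p$}{p}-Wasserstein distances}

\subsection{Coupled characteristics and a comparison lemma}
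Let $\pi$ be a coupling of $f_1(0)$ and $f_2(0)$, and regard the two flows $(X_i,V_i)$ as functions on $\Omega=(\X\times\Rd)^2$. Put
\[
\eta:=V_2-V_1,\qquad\xi(t):=\xi(0)+\int_0^t\eta(s)\,ds,
\]
where $\xi(0)\in\Rd$ is a measurably chosen shortest representative of $X_2(0)-X_1(0)$. Then $X_2=X_1+\xi$ and $\dot\eta=F$, with $F$ given by \eqref{eq:F}. Moreover,
\begin{equation}\label{eq:Wcontrol}
W_p(t)\le\norm{\xi(t)}_p+\norm{\eta(t)}_p,
\end{equation}
and $\norm{\xi(0)}_p,\norm{\eta(0)}_p\le W_p(0)$ if $\pi$ is optimal for $W_p$.

Under Assumption \ref{ass:A}, Lemma \ref{lem:hedberg} gives $\int_0^T\norm{F(t)}_\infty\,dt<\infty$. Since $\theta\le r'/d$ and $\Theta_1\ge1$, both $r\Theta_1(r)$ and $\Theta_1(r)^\theta\Theta_2(r)^{1-\theta}$ are at most $\Gamma(r)^{2r'}$. Proposition \ref{prop:holder} therefore gives
\begin{equation}\label{eq:modulus}
\norm{F(t)}_p\le C_dA(t)\,\varphi_\Gamma\big(\norm{\xi(t)}_p\big),\qquad\varphi_\Gamma(s):=\inf_{r\ge2d}\Gamma(r)^{2r'}s^{1-d/r}.
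\end{equation}

The next lemma weights positions by $\Gamma$ relative to velocities. This is the balance behind Iacobelli's kinetic Wasserstein distance \cite{Iac}, as adapted in \cite{JR}. We evaluate the weight on an explicit barrier, which requires no regularity of $\Gamma$.

\begin{lemma}\label{lem:ode}
Let $1\le J\in L^1(0,T)$. Let $\sx,\sv\ge0$ be measurable, with $\sv$ continuous, and suppose that on $[0,T]$
\[
\sx(t)\le\delta+\int_0^t\sv,\qquad\sv(t)\le\delta+\int_0^tJ\,\big(\varphi_\Gamma(\sx)+\sv\big),
\]
where $\delta\le e^{-L_0}/\Gamma(L_0)$ and $L_0\ge2d$. Put $N:=2+e^{2d+4}+\Gamma(2d)^4$. As long as $N\int_0^tJ\le\Psi(L_0)$,
\[
\max\{\sx(t),\sv(t)\}\le e^{-L(t)},\qquad L(t):=\Psi^{-1}\Big(\Psi(L_0)-N\int_0^tJ\Big).
\]
\end{lemma}

\begin{proof}
The function $L$ is absolutely continuous and strictly decreasing, and $\Gamma$ has at most countably many discontinuities. Hence $\dot L=-NJ\Gamma(L)$ a.e., and
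\begin{equation}\label{eq:barrier}
e^{-L(t)}=e^{-L_0}+N\int_0^tJ\,\Gamma(L)e^{-L}.
\end{equation}
As $\Gamma(L_0)>1$, we have $\sv(0)<e^{-L_0}$. Suppose that $\sv\le e^{-L}$ on $[0,t]$. Since $\Gamma(L(\cdot))$ is nonincreasing, \eqref{eq:barrier} gives
\begin{equation}\label{eq:xbound}
\Gamma(L(s))\,\sx(s)\le\Gamma(L_0)\delta+\int_0^s\Gamma(L)e^{-L}\le e^{-L(s)},\qquad s\le t.
\end{equation}
At times when $\Gamma(L)\le e^L$, we choose $r=L$ in the definition of $\varphi_\Gamma$ and find
\[
\varphi_\Gamma(\sx)\le e^d\,\Gamma(L)^{\frac2{L-1}+\frac dL}\,\Gamma(L)e^{-L}\le e^{2d+4}\,\Gamma(L)e^{-L}.
\]
At times when $\Gamma(L)>e^L$, we choose $r=2d$ and use $\sx\le1$ to find
\[
\varphi_\Gamma(\sx)\le\Gamma(2d)^4\le\Gamma(2d)^4\,\Gamma(L)e^{-L}.
\]
Therefore $\sv(t)\le\delta+(N-1)\int_0^tJ\Gamma(L)e^{-L}<e^{-L(t)}$. By continuity, $\sv$ never reaches $e^{-L}$. The bound on $\sx$ follows from \eqref{eq:xbound}.
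\end{proof}

\subsection{Proof of the asymmetric estimate}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\pi$ optimal for $W_p$, and put $\sx=\norm\xi_p$, $\sv=\norm\eta_p$ and $\delta=W_p(0)$. The function $\sv$ is continuous because $\norm F_\infty$ is integrable in time. By Minkowski's inequality and \eqref{eq:modulus}, Lemma \ref{lem:ode} applies with $J=C_dA$, where we take $C_d\ge1$. Then \eqref{eq:Wcontrol} gives \eqref{eq:main} with $C=NC_d$.

As $W_p(0)\to0$, we may let $L_0\to\infty$. Under Assumption \ref{ass:O}, the right-hand side of \eqref{eq:main} then tends to zero uniformly on $[0,T]$.
\end{proof}

\subsection{Proof of the Lipschitz estimate}
We iterate Proposition \ref{prop:linear} and share the available loss of integrability among the factors, following Ovsyannikov's method for scales of Banach spaces \cite{Ovs}. Estimates with a loss of regularity or integrability are also well known for Yudovich solutions of the Euler equations \cite{BaCh,CDE}.

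\begin{proof}[Proof of Theorem \ref{thm:lip}]
We may assume $W_q(0)<\infty$. Take $\pi$ optimal for $W_q$, so that $\sup_{s\le t}\norm{\xi(s)}_q<\infty$. The free displacement $\xi^0(s):=\xi(0)+s\eta(0)$ satisfies $\norm{\xi^0(s)}_q\le(1+s)W_q(0)$.

Let $S_s$ be the operator of Proposition \ref{prop:linear} at time $s$, and take $\kappa=1/(2p)$. We have $[\rho_{f_i}]_r\le(A\Theta_i(r+1))^{1+1/r}$, and $\Gamma(r+1)^{2/r}\le C$ since $\Gamma(r)\le C_0r$. Thus
\begin{equation}\label{eq:St}
\norm{S_s\psi}_n\le CA(s)^{1+\gamma}\Gamma(2r)^2\norm\psi_m\qquad\text{if }r\ge\frac1\gamma,\quad\frac1n=\frac1m+\frac1r\le1-\frac1{2p}.
\end{equation}
Denote the pairing with respect to $\pi$ by $\langle\cdot,\cdot\rangle$. From $\ddot\xi=F$ and \eqref{eq:dual}, every $\phi\in L^{q'}(\pi;\Rd)$ satisfies
\begin{equation}\label{eq:duhamel}
\langle\phi,\xi(s)\rangle=\langle\phi,\xi^0(s)\rangle+\int_0^s(s-s')\langle S_{s'}\phi,\xi(s')\rangle\,ds'.
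\end{equation}

Fix $\psi$ with $\norm\psi_{p'}\le1$, and fix $t_0\le t$ outside a null set. Start from $\langle\psi,F(t_0)\rangle=\langle S_{t_0}\psi,\xi(t_0)\rangle$ and apply \eqref{eq:duhamel} repeatedly. For every $k\ge1$ we get
\begin{equation}\label{eq:dyson}
\langle\psi,F(t_0)\rangle=\sum_{j=0}^{k-1}R_j[\xi^0]+R_k[\xi],
\end{equation}
where $R_0[\zeta]:=\langle S_{t_0}\psi,\zeta(t_0)\rangle$ and
\[
R_k[\zeta]:=\int_{t_0>t_1>\dots>t_k>0}\ \prod_{j=1}^k(t_{j-1}-t_j)\ \big\langle S_{t_k}\cdots S_{t_0}\psi,\zeta(t_k)\big\rangle\,dt_1\cdots dt_k.
\]
The integrands are measurable by \eqref{eq:defS}. The following estimate shows that the iterates lie in $L^{q'}$ and that the integrals converge absolutely.

Put $r_1:=4/(\gamma\varepsilon)$. In $R_k$, use \eqref{eq:St} with $r=r_1$ for $S_{t_0}$, and with $r=kr_1$ for each of the other $k$ factors. The reciprocal exponent increases by at most $2/r_1\le\varepsilon/2$ in total. It therefore never exceeds
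\[
1-\frac1p+\frac\varepsilon2\le\min\Big\{1-\frac1{2p},\,1-\frac1q\Big\}.
\]
We also have $\Gamma(2r_1)^2\le C\varepsilon^{-2}$ and $\prod_j(t_{j-1}-t_j)\le(t/k)^k\le(I(t)/k)^k$. The integral of $\prod_{j=1}^kA(t_j)^{1+\gamma}$ over the simplex is at most $I(t)^k/k!\le(eI(t)/k)^k$. Hence
\[
\abs{R_k[\zeta]}\le\frac C{\varepsilon^2}A(t_0)^{1+\gamma}\,b_k\sup_{s\le t}\norm{\zeta(s)}_q,\qquad b_0:=1,\quad b_k:=\Big(\frac{C_1I(t)\Gamma(2kr_1)}k\Big)^{2k}.
\]

Let $N_1:=\sqrt2\,e^{4/\gamma}$, so that $N_1^{-2k}=2^{-k}e^{-2k\varepsilon r_1}$. The inequality $z\le e^{N_1z}/N_1$ gives, for $k\ge1$,
\[
b_k\le2^{-k}e^{\Lambda},\qquad\Lambda:=\sup_{r\ge1}\big\{2N_1C_1I(t)\Gamma(r)-\varepsilon r\big\}\ge-1.
\]
If $\Lambda=\infty$, there is nothing to prove. Otherwise $R_k[\xi]\to0$ in \eqref{eq:dyson}. Summing the series and taking the supremum over $\psi$, we obtain
\[
\norm{F(t_0)}_p\le C\varepsilon^{-2}A(t_0)^{1+\gamma}(1+t)e^\Lambda W_q(0).
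\]
We integrate once and twice in $t_0$ and use \eqref{eq:Wcontrol}. The result is
\[
W_p(t)\le C\varepsilon^{-2}(1+I(t))^3e^\Lambda W_q(0).
\]
Since $\Gamma\ge1$, the factor $(1+I(t))^3\le e^{3I(t)}$ is absorbed by enlarging the constant in $\Lambda$.
\end{proof}

\subsection{Proof of the weak--strong estimate}
We stop following a pair of characteristics once its separation may have reached one. Capped functionals of this kind are used in mean-field limits, for instance in \cite{LaPi}. Here the cap serves to transfer the velocity moments of $f_1$ to the part of $f_2$ that is still being followed.

\begin{proof}[Proof of Theorem \ref{thm:ws}]
Constants may depend on $d$, $\Gamma(2d)$, $M$ and $\int_0^TA$. Note that $\Theta_i(2d)\le\Gamma(2d)^4$. Take $\pi$ optimal for $\overline W_p$, put $\delta:=\overline W_p(0)$, and define
\[
u(t):=\min\Big\{1,\ \max\{\abs{\xi(0)},\abs{\eta(0)}\}+\int_0^t\abs{F(s)}\,ds\Big\},\qquad G_t:=\{u(t)<1\}\subset\Omega.
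\]
For a.e.\ label, $u$ is absolutely continuous with $\dot u=\abs F1_{G_t}$. On $G_t$ we have $\abs{\eta(t)}\le u(t)$ and $\abs{\xi(t)}\le u(0)+\int_0^tu$. Fix a finite $k\in[1,p]$, and set $\sv:=\norm u_k$ and $\sx:=\norm{\xi1_{G_t}}_k$. Then $\sv$ is continuous, and
\begin{equation}\label{eq:ws1}
\sv(0)\le\delta,\qquad\sx(t)\le\delta+\int_0^t\sv,\qquad\pi(\Omega\setminus G_t)\le\sv(t)^k.
\end{equation}

\emph{Step 1: the density of the retained particles.} Let $g:=(X_2,V_2)_\#(1_{G_t}\pi)$, so that $0\le g\le f_2(t)\le M$. Let $\omega_d$ be the volume of the unit ball. For a given value of $\rho_g=\int g\,dv$, the integral $\int\abs v^{d(r-1)}g\,dv$ is smallest when $g$ is $M$ times the indicator of a centered ball. This gives the usual interpolation inequality
\[
\rho_g^{\,r}\le r(M\omega_d)^{r-1}\int\abs v^{d(r-1)}g\,dv.
\]
By Lemma \ref{lem:hedberg}, $\norm{E_{f_1}(t)}_{L^\infty}\le CA(t)$. So $\abs{V_2}\le\abs{V_1}+1\le\abs{V_1(0)}+C$ on $G_t$, with $C\ge1$. Integrating in space and using \eqref{eq:mom}, we obtain
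\begin{equation}\label{eq:ws2}
\norm{\rho_g}_{L^r}\le C\norm{(\abs{V_1(0)}+C)^d}_r\le C\Theta_2(r),\qquad r\ge1.
\end{equation}

\emph{Step 2: the force on the retained particles.} On $G_t$ write $F=F'+F''$, where $F'$ and $F''$ are the contributions to \eqref{eq:F} of $b\in G_t$ and $b\notin G_t$. By \eqref{eq:ws2}, Proposition \ref{prop:holder} applies to $1_{G_t}\pi$. As in \eqref{eq:modulus}, it gives
\[
\norm{F'1_{G_t}}_k\le CA\,\varphi_\Gamma(\sx).
\]
For $F''$ we integrate first in $a\in G_t$. This involves only the densities $\rho_{f_1}$ and $\rho_g$, so Lemma \ref{lem:hedberg} and \eqref{eq:ws1} give
\[
\norm{F''1_{G_t}}_1\le\pi(\Omega\setminus G_t)\,\sup_\X\big(\abs K*(\rho_{f_1}+\rho_g)\big)\le CA\,\sv^k.
\]

\emph{Step 3: conclusion.} Since $u\le1$, H\"older's inequality gives
\[
\frac1k\frac d{dt}\sv^k=\int_{G_t}u^{k-1}\abs F\,d\pi\le CA\,\sv^{k-1}\big(\varphi_\Gamma(\sx)+\sv\big).
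\]
Differentiating $(\sv^k+\tau)^{1/k}$ and letting $\tau\downarrow0$, we obtain $\sv(t)\le\delta+\int_0^tCA(\varphi_\Gamma(\sx)+\sv)$, with $C$ independent of $k$. Lemma \ref{lem:ode} now yields
\[
\norm{\min\{1,\abs{\xi(t)}+\abs{\eta(t)}\}}_k\le\sv(t)+\sx(t)\le2e^{-L(t)}.
\]
Take $k=p$ if $p<\infty$, and let $k\to\infty$ otherwise.
\end{proof}

\section{Optimality of the estimates}

We let a beam of fast particles create a strongly hyperbolic field, and we place a small slow packet next to the hyperbolic point. Amplification of a slow packet by a fast beam is also the mechanism of the nonuniqueness construction in \cite{HWX}. The logarithmic gain from summing over scales goes back to Bahouri and Chemin \cite{BaCh}. The beam below is chosen so that its field is exactly linear near the origin, which makes the rate explicit.

Throughout, $\X=\Rd$, $d\ge3$, and $r$ is large. Constants depend only on $d$ and $\Theta$. Set
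\[
\ell:=e^{-r},\qquad\ell_0:=\ell^{5/4},\qquad\delta:=\ell^{3/2},\qquad\mu:=\Theta(r).
\]
By the doubling condition there is $N$ such that $\Theta(r)\le C(r/s)^N\Theta(s)$ for $1\le s\le r$. In particular, $\mu\le Cr^N$.

Let $P_v$ be the orthogonal projection onto $v^\perp$. Suppose that $0\le g\le2\mu$ is supported in
\[
\mathcal C:=\{(x,v):1\le\abs v\le4,\ \abs{P_vx}\le2\ell\}.
\]
At a point $x$, the admissible directions of $v$ fill a solid angle of at most $C\min\{1,\ell/\abs x\}^{d-1}$. Also, $\int\abs{x-z}^{1-d}(\ell+\abs z)^{1-d}\,dz\le C(\ell+\abs x)^{2-d}$ for $d\ge3$. Hence
\begin{equation}\label{eq:tube}
\rho_g(x)\le C\mu\Big(\frac\ell{\ell+\abs x}\Big)^{d-1},\qquad(\abs K*\rho_g)(x)\le\frac{C\mu\ell^2}{\ell+\abs x}.
\end{equation}

Let $B:=\operatorname{diag}(1,-1,0,\dots,0)$. Fix a nonzero $\chi\in C_c^\infty((2,3);[0,1])$, and choose $\phi\in C_c^\infty((\ell_0,\ell);[0,1])$ with $\int\phi(s)\,ds/s=r/8$. Define
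\[
g_*(x,v):=\mu\,\chi(\abs v)\,\phi(\abs z)\Big(1+\sigma\frac{z\cdot Bz}{\abs z^2}\Big),\qquad z=P_vx.
\]
This function is smooth, takes values in $[0,2\mu]$, is supported in $\mathcal C$, and is invariant under free transport.

\begin{lemma}\label{lem:lens}
There is $c_d>0$ such that $(K*\rho_{g_*})(x)=\lambda^2Bx$ for $\abs x\le\ell_0$, where $\lambda=c_d\Gamma(r)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tube} we may compute the field for each $v$ separately. The function $g_*(\cdot,v)$ is constant in the direction $v$, so its field is the $(d-1)$-dimensional Coulomb field of its restriction to $v^\perp$.

On the unit sphere of $v^\perp$, $\omega\cdot B\omega$ differs by a constant from the spherical harmonic $Y(\omega):=\omega\cdot B_v\omega$, where
\[
B_v:=P_vBP_v-\frac{\operatorname{tr}(P_vB)}{d-1}P_v.
\]
A constant density on a sphere creates no field inside it. On the sphere of radius $s$ in $v^\perp$, the surface density $Y$ is the Laplacian of
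\[
-\frac{Y(z/\abs z)}{(d+1)s}\min\big\{\abs z^2,\ s^{d+1}\abs z^{1-d}\big\}.
\]
Indeed, this function is continuous, harmonic off the sphere, and its radial derivative jumps by $Y$. The surface density $\sigma Y$ therefore creates the field $2B_vx/((d+1)s)$ where $\abs{P_vx}<s$. Integrating in $s$ and $v$ gives
\[
(K*\rho_{g_*})(x)=\frac{\mu r}{4(d+1)}\Big(\int\chi(\abs v)B_v\,dv\Big)x,\qquad\abs x\le\ell_0.
\]
Over $e\in\mathbb S^{d-1}$, the averages of $e\otimes e$ and $(e\cdot Be)\,e\otimes e$ are $\mathrm{Id}/d$ and $2B/(d(d+2))$. It follows that the average of $B_e$ is $\frac{(d-2)(d+1)}{(d-1)(d+2)}B$. This is a positive multiple of $B$ because $d\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: the data.} Fix a smooth even $\zeta:\Rd\to[0,1]$ that equals one for $\abs x\le4$ and vanishes for $\abs x\ge5$. Let $f_1(0)$ be the sum of three smooth pieces:
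\begin{itemize}
\item the \emph{beam} $\zeta(x)g_*(x,v)$, whose mass is at most $C\mu\ell^{d-1}$ by \eqref{eq:tube};
\item a \emph{packet} with values in $[0,1]$ and mass $m=c\delta^{2d}$, supported in $\{\abs{x-\delta e_1}\le\delta/4,\ \abs v\le\delta/4\}$;
\item a dilute \emph{reservoir} $c_*\ell^d\zeta(\ell x)\chi(\abs v)$, where $0<c_*\le C$ makes the total mass one.
\end{itemize}
Smooth compactly supported data have a unique local smooth solution, which continues as long as its velocity support stays bounded; see \cite{Hor}, or \cite{Rei} for $d=3$. Call this solution $f_1$ and its field $E$. Each piece is transported by the flow of $E$ and keeps its mass and its supremum. The second solution is $f_2(t,x,v):=f_1(t,-x,-v)$.

\emph{Step 2: the beam is almost free.} Consider a time interval $[0,t_*]\subset[0,1]$ on which
\begin{equation}\label{eq:boot}
\norm{E(t)}_{L^\infty}\le\frac12,\qquad\int_0^t\abs{E(s,X(s))}\,ds\le\frac\ell{100}\quad\text{along all beam characteristics}.
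\end{equation}
The beam and the reservoir then have speeds in $[3/2,7/2]$, and the packet has speeds at most one. A beam characteristic starting at $(x,v)$ satisfies $\abs{V-v}\le\ell/100$, $\abs{X-x-tv}\le\ell/100$ and $\abs X\le9$. Since $\norm{P_V-P_v}\le\abs{V-v}/\abs v$, we get $\abs{P_VX}\le2\ell$. The beam thus stays in $\mathcal C$ and obeys \eqref{eq:tube}.

The packet has spatial density at most $C$, and the reservoir at most $C\ell^d$. By Lemma \ref{lem:hedberg}, their fields are bounded by $Cm^{1/d}$ and $C\ell^{d-1}$, hence both by $C\ell^2$. Therefore
\[
\abs{E(t,x)}\le\frac{C\mu\ell^2}{\ell+\abs x}+C\ell^2\le C\mu\ell.
\]
Along a beam characteristic, $X\cdot v/\abs v$ increases at a rate of at least one. Consequently,
\[
\int_0^t\abs{E(s,X(s))}\,ds\le C\mu\ell^2\int_{-9}^9\frac{ds}{\ell+\abs s}+C\ell^2\le C\mu r\ell^2=:\beta.
\]
For large $r$, these bounds strictly improve \eqref{eq:boot}. By continuity, the solution exists on $[0,1]$ and satisfies them there. In particular, the speeds in the packet stay below $1/2$.

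The spatial density of the beam is at most $C\mu$ and has mass at most $C\mu\ell^{d-1}$. For every $s\ge1$, its $L^s$-norm is thus at most $C\Theta(r)e^{-r/s}\le C\Theta(s)$. The other two pieces have bounded density and mass at most one. This proves $\norm{\rho_{f_i}(t)}_{Y^\Theta}\le C$.

\emph{Step 3: the field near the origin.} The true beam and the freely transported beam are images of the same measure under position maps that differ by at most $\beta$. Both have spatial density at most $C\mu$. To compare their fields at a point, we separate the particles whose free position is within $2\beta$ of that point. These contribute at most $C\mu\beta$ to each field. By \eqref{eq:K}, the others contribute at most $C\beta(1+\mu\abs{\log\beta})$ to the difference. The two fields thus differ by at most $C\mu^2r^2\ell^2$.

The freely transported beam is $\zeta(x-tv)g_*(x,v)$. It lies between $0$ and $g_*$, and it equals $g_*$ for $\abs x\le1$. By \eqref{eq:tube}, its field differs from $K*\rho_{g_*}$ by at most $C\mu\ell^{d-1}$ on $\{\abs x\le1/2\}$. Adding the packet and the reservoir and using Lemma \ref{lem:lens}, we obtain
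\begin{equation}\label{eq:hyp}
\abs{E(t,x)-\lambda^2Bx}\le C\mu^2r^2\ell^2\le\frac\delta4,\qquad\abs x\le\ell_0,\quad0\le t\le1.
\end{equation}

\emph{Step 4: the packets separate.} For large $r$ we have $\lambda\ge1$. As long as a packet characteristic stays in $\{\abs x\le\ell_0\}$, Duhamel's formula and \eqref{eq:hyp} give $\abs{X(t)}\le C\delta e^{\lambda t}$ and
\begin{equation}\label{eq:sep}
X(t)\cdot e_1\ge\frac{3\delta}4\cosh\lambda t-\frac\delta4\,\frac{\sinh\lambda t}\lambda-\frac\delta4\,\frac{\cosh\lambda t-1}{\lambda^2}\ge\frac\delta4\cosh\lambda t.
\end{equation}
If $\lambda t\le r/8$, then $C\delta e^{\lambda t}\le C\ell^{11/8}<\ell_0$. So \eqref{eq:sep} holds for all $t\le\min\{1,r/(8\lambda)\}$.

At these times, $f_1(t)$ gives mass $m$ to the set $\{x\cdot e_1\ge\frac\delta4\cosh\lambda t,\ \abs v\le\frac12\}$. The support of $f_2(t)$ lies in $\{x\cdot e_1\le0\}\cup\{\abs v\ge\frac32\}$. Every coupling must therefore move mass $m$ by at least $\frac\delta4\cosh\lambda t$, which is less than one. Hence
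\begin{equation}\label{eq:Wlow}
W_p(t)\ge\tfrac14\,\delta\,m^{1/p}\cosh\lambda t.
\end{equation}
At time zero, the beam and the reservoir are invariant under $(x,v)\mapsto(-x,-v)$. Leaving them in place and reflecting the packet gives $W_q(0)\le3\delta m^{1/q}\le e^{-r}$. Since $m\ge e^{-Cr}$, \eqref{eq:Wlow} at $t=0$ with exponent $q$ gives $W_q(0)\ge e^{-Cr}$. Finally,
\[
\frac{W_p(t)}{W_q(0)}\ge\frac1{24}\,m^\varepsilon e^{\lambda t},
\]
which is \eqref{eq:lower} because $\lambda=c_d\Gamma(r)$.
\end{proof}

\end{document}
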